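\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[plain]{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cho}{\chi_{\ell}}
\newcommand{\dic}{\vec{\chi}}
\newcommand{\dicho}{\dic_{\ell}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\let\leq\leqslant
\let\geq\geqslant

\title{On a short proof of the list version of a conjecture\\ of Erd\H{o}s and Neumann-Lara}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{list dichromatic number} of a digraph is the least $k$ such that, from any lists of $k$ colours, the vertices can be coloured without creating a monochromatic directed cycle. Harutyunyan, Picasarri-Arrieta, and Puig i Surroca showed that a graph of minimum degree $d$ can always be oriented so that this number is at least $(\frac13-o(1))\log_2 d$, and deduced the list version of a conjecture of Erd\H{o}s and Neumann-Lara. We give a short, self-contained proof of their theorem that uses only first moments. It also raises the constant from $\frac13$ to $\frac12$.

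\medskip

\noindent{\bf Keywords:} list dichromatic number, minimum degree, random orientation, Property~B, Erd\H{o}s--Neumann-Lara conjecture.
\end{abstract}

\section{Introduction}

A colouring of the vertices of a digraph $D$ is a \emph{dicolouring} if no directed cycle of $D$ is monochromatic. The fewest colours in a dicolouring of $D$ is the \emph{dichromatic number} $\dic(D)$, a parameter that goes back to Erd\H{o}s and Neumann-Lara~\cite{erdos79,neumannlara}. All graphs in this paper are finite and simple. An \emph{orientation} of a graph $G$ gives one direction to each edge, and $\dic(G)$ stands for the largest dichromatic number of an orientation of $G$. Proper colourings of $G$ are dicolourings of all its orientations, so $\dic(G)\leq\chi(G)$. Erd\H{o}s and Neumann-Lara asked for a bound in the other direction.

\begin{conjecture}[\cite{erdos79}]\label{conj:ENL}
Graphs $G$ with bounded $\dic(G)$ have bounded chromatic number.
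\end{conjecture}

As far as we know, this is still open. Its fractional analogue is a theorem of Mohar and Wu~\cite{moharwu}, and our subject is its analogue for list colouring.

A \emph{$k$-list assignment} $L$ gives each vertex $v$ a set $L(v)$ of at least $k$ colours, and an \emph{$L$-colouring} picks a colour from $L(v)$ for each $v$. The \emph{choosability} $\cho(G)$ is the smallest $k$ for which all $k$-list assignments of $G$ allow a proper $L$-colouring. Asking for a dicolouring instead defines the list dichromatic number, or \emph{dichoosability}, $\dicho(D)$ of a digraph. Again, $\dicho(G)$ is its largest value on an orientation of $G$. None of these parameters increases on passing to a subgraph.

Large degrees are enough to force large choosability. Erd\H{o}s, Rubin, and Taylor~\cite{ERT} discovered this for complete bipartite graphs. Alon~\cite{alon} proved that $\cho(G)\geq(\frac12-o(1))\log_2 d$ whenever $G$ has minimum degree $d$, and Saxton and Thomason~\cite{ST} replaced $\frac12$ by the optimal constant $1$. For dichoosability, complete bipartite graphs were treated by Bensmail, Harutyunyan, and Le~\cite{BHL}. Recently, Harutyunyan, Picasarri-Arrieta, and Puig i Surroca~\cite[Theorem~3]{HPP} obtained the bound $\dicho(G)\geq(\frac13-o(1))\log_2 d$ for all graphs of minimum degree $d$. We give a simpler proof of their theorem, with Alon's constant.

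\begin{theorem}\label{thm:main}
If $G$ is a graph of minimum degree $d$, then $\dicho(G)\geq(\frac12-o(1))\log_2 d$ as $d\to\infty$.
\end{theorem}

As in~\cite{HPP}, it is enough to assume that the average degree is $d$, and almost every orientation attains the bound; Theorem~\ref{thm:explicit} makes both statements explicit. The list version of Conjecture~\ref{conj:ENL}, first proved in~\cite{HPP}, follows with the improved constant.

\begin{corollary}
All graphs $G$ satisfy $\dicho(G)\geq(\frac12-o(1))\log_2\cho(G)$ as $\cho(G)\to\infty$.
\end{corollary}
\begin{proof}
Let $d$ be the largest minimum degree of a subgraph of $G$. Greedy colouring gives $\cho(G)\leq d+1$, so it suffices to apply Theorem~\ref{thm:main} to a subgraph of minimum degree $d$.
\end{proof}

Since $\dicho(K_{d,d})\leq\log_2 d+2$~\cite[Theorem~3.2]{BHL}, the best constant in Theorem~\ref{thm:main} lies between $\frac12$ and $1$. We do not determine it.

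\section{Preliminaries}

The proof in~\cite{HPP} first extracts an unbalanced bipartite subgraph with a lemma of K\"uhn and Osthus~\cite{KO}. Two rounds of random lists, the second controlled by Chernoff's inequality, then force a large and dense subgraph of monochromatic edges in every colouring. A third random round orients the edges. Our proof needs no extraction lemma, no concentration inequality, and no structural statement valid for all colourings. One expectation gives a small set $B$ whose lists can be written down directly. A second one bounds the number of colourings of $B$ that extend to a dicolouring, when the other lists and the orientation are drawn together.

Several ideas come from earlier work. Taking a union bound over the colourings of a small random set is Alon's method~\cite{alon}. Taking the lists from a hypergraph that is not $2$-colourable goes back to~\cite{ERT}. Kang~\cite[Theorem~6]{kang}, extending work of Kr\'al' and Sgall~\cite{KS}, combined the two for improper colourings, and the pigeonhole step in Lemma~\ref{lem:key} is his. Dvo\v{r}\'ak, Pek\'arek, and Sereni~\cite{DPS} used the vertices that we call trapped to find monochromatic subgraphs of large average degree. The use of a random orientation together with a count of acyclic orientations is taken from~\cite{HPP}, where it is also remarked that Kang's method should yield a version of the key lemma of that paper. What we add is the shortcut of Lemma~\ref{lem:dom} and the joint treatment of lists and orientation in Lemma~\ref{lem:key}.

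We need two classical facts, and we prove both. The first is Erd\H{o}s's bound for Property~B.

\begin{lemma}[Erd\H{o}s~\cite{erdos64}]\label{lem:erdos}
Let $r$ be a positive integer and $m=r^22^{r+2}$. There are sets $F_1,\dots,F_m$ of size $r$, not necessarily distinct, such that any set meeting all of them contains one of them.
\end{lemma}
\begin{proof}
Choose the $F_i$ independently and uniformly among the $r$-subsets of a set $R$ of size $2r^2$. Given $S\subseteq R$, the larger of $S$ and $R\setminus S$ contains $F_i$ with probability at least
\[
\prod_{j=0}^{r-1}\frac{r^2-j}{2r^2}\geq 2^{-r}\Big(1-\sum_{j=0}^{r-1}\frac{j}{r^2}\Big)\geq 2^{-r-1}.
\]
Since $2^{2r^2}\exp(-m2^{-r-1})=(2/\e)^{2r^2}<1$, there is an outcome in which, for every $S$, some $F_i$ lies in $S$ or in $R\setminus S$. The second option is excluded when $S$ meets every $F_i$.
\end{proof}

The second is a variant of the bound of Manber and Tompa~\cite{MT} on acyclic orientations. A \emph{random orientation} directs the edges independently, each by a fair coin.

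\begin{lemma}\label{lem:acyclic}
A random orientation of a graph with $n$ vertices and $q$ edges is acyclic with probability at most $3^n(3/4)^q$.
\end{lemma}
\begin{proof}
Suppose that two distinct orientations have the same out-degree at every vertex. The arcs of the first that are reversed in the second enter and leave each vertex equally often, so they contain a directed cycle. Hence distinct acyclic orientations have distinct out-degree sequences. These are sequences of $n$ non-negative integers with sum $q$, so there are at most $\binom{n+q}{n}$ of them. Finally, $\binom{n+q}{n}\leq 3^n(3/2)^q$, because $\binom{n+q}{n}(\frac13)^n(\frac23)^q\leq 1$, and there are $2^q$ orientations in all.
\end{proof}

\section{The proof}

Pairwise disjoint vertex sets $A,B_1,\dots,B_t$ of a graph form a \emph{$t$-frame} if every vertex of $A$ has a neighbour in each $B_j$. We always write $B=B_1\cup\dots\cup B_t$.

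\begin{lemma}\label{lem:dom}
Let $t$ be a positive integer. A graph of order $n$ and minimum degree $d\geq 8t^2\ln(4t)$ has a $t$-frame with $|A|\geq t|B|+n/2$.
\end{lemma}
\begin{proof}
Let $p=1/(8t^2)$. Independently, put each vertex in at most one of $B_1,\dots,B_t$, choosing each set with probability $p$. Let $A$ consist of the vertices outside $B$ that have a neighbour in every $B_j$. A given vertex fails to be in $A$ with probability at most $tp+t\e^{-pd}\leq\frac18+\frac14$. Hence $\EE\big(|A|-t|B|\big)\geq\frac58n-t^2pn=\frac12n$, and some outcome is as required.
\end{proof}

\begin{lemma}\label{lem:key}
Let $r\geq16$ be an integer, $m=r^22^{r+2}$, and $t=r^2m$. If $A,B_1,\dots,B_t$ is a $t$-frame of a graph $G$ and $D$ is a random orientation of $G$, then
\[
\PP\big(\dicho(D)\leq r\big)\leq(3r)^{|B|}\Big(1-\frac1{2m}\Big)^{|A|}.
\]
\end{lemma}
\begin{proof}
We define an $r$-list assignment $L$ from the sets $F_1,\dots,F_m$ of Lemma~\ref{lem:erdos}. Split $B_1,\dots,B_t$ into $m$ groups of $r^2$ sets, and give the list $F_i$ to all vertices in the $i$th group. Each vertex of $A$ draws its list uniformly from $F_1,\dots,F_m$, independently of the other vertices and of $D$. All remaining vertices get the list $F_1$.

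Fix one of the $r^{|B|}$ $L$-colourings $\beta$ of $B$. Call a colour \emph{frequent} at $a\in A$ if $\beta$ gives it to at least $r$ neighbours of $a$. Call $a$ \emph{trapped} if all colours of $L(a)$ are frequent at $a$, and let $T$ be the set of trapped vertices. For each $i$, the vertex $a$ has at least $r^2$ neighbours in $B$ with list $F_i$, and $r$ of them must share a colour. So the set of colours frequent at $a$ meets every $F_i$, and therefore contains some $F_i$. Thus the vertices of $A$ are trapped independently, each with probability at least $1/m$, which gives
\begin{equation}\label{eq:lists}
\EE\big(2^{-|T|}\big)\leq\Big(1-\frac1{2m}\Big)^{|A|}.
\end{equation}

Now condition on $L$. This determines $T$, while $D$ remains a random orientation. Consider any of the $r^{|T|}$ extensions of $\beta$ to an $L$-colouring of $B\cup T$, and let $H$ be the graph on $B\cup T$ formed by the monochromatic edges between $T$ and $B$. By the definition of $T$, it has at least $r|T|$ edges. All cycles of $H$ are monochromatic, so this extension can be part of a dicolouring only if $D$ orients $H$ acyclically. By Lemma~\ref{lem:acyclic} and the union bound,
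\begin{equation}\label{eq:arcs}
\PP(\beta\text{ extends to an $L$-dicolouring of }D\mid L)\leq r^{|T|}\,3^{|B|+|T|}\,(3/4)^{r|T|}\leq3^{|B|}\,2^{-|T|},
\end{equation}
where we used that $3r(3/4)^r\leq\frac12$ for $r\geq16$.

If $\dicho(D)\leq r$, then some $\beta$ extends to an $L$-dicolouring of $D$. Averaging~\eqref{eq:arcs} over $L$ by means of~\eqref{eq:lists}, and summing over the $r^{|B|}$ choices of $\beta$, gives the stated bound.
\end{proof}

\begin{remark}
In~\cite{HPP}, the orientation has to defeat every colouring of the whole bipartite graph, and this calls for more than $2^r$ monochromatic edges at each trapped vertex. In~\eqref{eq:arcs} only $B\cup T$ is coloured, and $r$ such edges suffice. This saving is what turns $\frac13$ into $\frac12$.
\end{remark}

Theorem~\ref{thm:main} is a consequence of the next statement: the largest integer $r$ with $r^{11}2^{2r+1}\leq d$ is $\frac12\log_2d-O(\log\log d)$.

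\begin{theorem}\label{thm:explicit}
Let $r\geq16$ be an integer and let $G$ be a graph of average degree at least $r^{11}2^{2r+1}$. A random orientation $D$ of $G$ satisfies $\dicho(D)>r$ with probability at least $1-\exp(-2^r)$.
\end{theorem}
\begin{proof}
Every graph has a subgraph whose minimum degree is at least half the average degree of the graph. We may therefore assume that $G$ has minimum degree at least $r^{11}4^r$, and hence order $n>r^{11}4^r$. Let $m=r^22^{r+2}$ and $t=r^2m$. For $r\geq16$ we have $\ln(4t)\leq2r$, so
\[
8t^2\ln(4t)\leq2^8r^94^r\leq r^{11}4^r.
\]
Lemma~\ref{lem:dom} thus provides a $t$-frame with $|A|\geq t|B|+n/2$. By Lemma~\ref{lem:key}, and since $t\geq2m\ln(3r)$,
\[
\PP\big(\dicho(D)\leq r\big)\leq\exp\Big(|B|\ln(3r)-\frac{|A|}{2m}\Big)\leq\exp\Big(-\frac{n}{4m}\Big)\leq\exp(-2^r).\qedhere
\]
\end{proof}

\end{document}
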